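# A short computation of the Heegaard Floer homology of the Jabuka–Mark mapping tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jabuka and Mark computed $HF^+$, in non-torsion spin$^c$ structures, for the mapping tori of $t_\gamma^mt_\delta^n$ and $t_\sigma^{\pm1}$. We deduce their three theorems, over $\mathbb Z$ and with gradings, from one formula for genus one knots. The formula involves only the Floer homology of the ambient manifold and the top knot Floer group. No differential has to be computed.

## 1. Results

Coefficients are in $\mathbb Z$. We write $P[s]$ for a graded group $P$ with degrees raised by $s$, and $P_{(s)}$ for a group placed in degree $s$. The tower $\mathcal T=\mathbb Z[U,U^{-1}]/U\mathbb Z[U]$ is $\mathbb Z$ in degrees $0,2,4,\dots$.

Let $g\ge2$. Let $S\subset\Sigma_g$ be a one-holed torus with boundary $\sigma$, and let $\gamma,\delta\subset S$ be simple closed curves meeting once. Write $t_c$ for the right-handed Dehn twist about $c$, and $M(\phi)$ for the mapping torus of $\phi$.

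Fix $k$ with $0<|k|\le g-1$ and put $d=g-1-|k|$. Let $\mathcal S_k$ be the set of spin$^c$ structures on $M(\phi)$ whose first Chern class is $2k$ on the fibre and vanishes on the tori swept out by curves disjoint from the twists. For these structures $HF^+$ is relatively $\mathbb Z/2k$-graded. An isomorphism of relatively graded groups carries this grading to the reduction of the displayed one, up to an overall shift.

Let $X=X(g-1,d-1)$ be the graded group equal to $H_{g-1-j}(\operatorname{Sym}^{d-1}\Sigma_{g-1})$ in degree $j$, with $X=0$ if $d=0$. Put $\Lambda^p=\Lambda^pH^1(\Sigma_{g-1})$. Set $\varepsilon(n)=0$ for $n>0$ and $\varepsilon(n)=-1$ for $n<0$.

**Theorem 1** (Jabuka–Mark [JM1, Theorems 1.1–1.3]). *Let $\phi$, $W$ and $e$ be given by a row of the table.*

| $\phi$ | $W$ | $e$ |
|---|---|---|
| $t_\gamma^n,\ n\ne0$ | $H^*(S^1)[\varepsilon(n)]$ | $g-d$ |
| $t_\gamma^mt_\delta^n,\ mn\neq0$ | $\mathbb Z_{(\varepsilon(m)+\varepsilon(n))}$ | $g-1-d$ |
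| $t_\sigma^n,\ n=\pm1$ | $H^*(S^1\sqcup S^1)[\varepsilon(n)]$ | $g-d$ |

*There is a unique $\mathfrak s_k\in\mathcal S_k$ such that, as relatively graded groups,*
$$HF^+(M(\phi),\mathfrak s_k)\cong (X\otimes W)\oplus\Lambda^{2g-2-d}_{(e)}.$$
*Every other $\mathfrak s\in\mathcal S_k$ has $HF^+(M(\phi),\mathfrak s)\cong X\otimes W$. In the last row $\mathcal S_k$ has one element.*

### Previous work

Ozsváth and Szabó treated the identity and a single non-separating twist [OS1, §9]. Jabuka and Mark follow their method. They find all knot Floer groups of a genus one knot by a case analysis of exact sequences. They then determine the first differential of a spectral sequence in genus $g$, exclude higher differentials, and compute the homology separately for each family. The sequel [JM2] extends this method to all powers of $t_\sigma$.

Roberts [Ro] recovers the genus one knot groups for $mn<0$. He also treats fully alternating monodromies, and chains of twists in the level $k=g-2$. Baldwin [Ba] computes the Floer homology of genus one open books. Hutchings and Sullivan [HS] compute the periodic Floer homology of Dehn twists when the genus is large compared with $d$. I know of no proof of the whole of Theorem 1 other than that of [JM1].

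### What is new

Let $B\subset\#^2(S^1\times S^2)$ be the Borromean knot, the binding of the open book $(S,\mathrm{id})$. Put $E_a=\Lambda^{g-1+a}_{(a)}$, so that $E_{|k|}=\Lambda^{2g-2-d}_{(g-1-d)}$.

**Theorem 2.** *Let $K$ be a knot with a genus one Seifert surface in a closed oriented 3-manifold $Y$. Let $\mathfrak t$ be a torsion spin$^c$ structure on $Y$ such that*
$$HF^+(Y,\mathfrak t)\cong V\otimes\mathcal T \tag{$*$}$$
*as graded $\mathbb Z[U]$-modules, where $V$ is a graded free abelian group of finite rank. Put $G=\widehat{HFK}(Y,K,\mathfrak t,1)$, and let $M$ be the zero surgery on $K\#(g-1)B$. Then for $1\le k\le g-1$ there is an isomorphism of relatively graded groups*
$$HF^+(M,\mathfrak t_k)\cong (X\otimes V)\oplus(E_k\otimes G).$$

Here $\mathfrak t$ is extended by the torsion structure on the $S^1\times S^2$ summands, and $\mathfrak t_k$ is defined in §2.

The proof of Theorem 1 rests on two observations.

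1. The genus $g$ complex splits into pieces of the genus one complex. The contribution of each piece is read off from $V$ or $G$. This proves Theorem 2.
2. The group $G$ is the difference between $HF^+$ of a positive surgery on $K$ and $HF^+(Y)$. The rotational symmetry of the Borromean rings therefore shows that, suitably normalised, $G$ depends only on the signs of $m$ and $n$.

The middle knot Floer groups, the exact sequences in knot Floer homology, the spectral sequence and the separate homology calculations all become unnecessary. No result of [JM1] or [JM2] is used. Theorem 2 also covers further cases, such as every genus one knot in an L-space.

Theorem 1 concerns graded groups. We do not discuss the supplementary statements on module structures that [JM1, §§4–6] makes for a restricted range of $k$.

## 2. Standard facts

Let $K\subset Y$ be an oriented knot with Seifert surface $F$, and let $\mathfrak t$ be torsion. For $r\in\mathbb Z$ and $s\in\mathbb Z/r$, let $\mathfrak t_s$ be the spin$^c$ structure on $Y_r(K)$ that is cobordant to $\mathfrak t$, across the 2-handle, by a structure with $\langle c_1,[\widehat F]\rangle\equiv 2s-r \pmod{2r}$.

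**(F1) The knot complex** [OS1, §§3, 5]. The graded complex $C=CFK^\infty(Y,K,\mathfrak t)$ is finitely generated and free over $\mathbb Z[U,U^{-1}]$, and is filtered by pairs $(i,j)$. The map $U$ lowers degree by $2$ and filtration by $(1,1)$. Both $C\{i\ge0\}$ and $C\{j\ge0\}$ have graded homology $HF^+(Y,\mathfrak t)$. The subquotient at a single point $(i,j)$ has homology $\widehat{HFK}(Y,K,\mathfrak t,j-i)[2i]$, which vanishes when $|j-i|>g(F)$.

Put $A_s=H_*(C\{i\ge0\text{ or }j\ge s\})$. Projection to $C\{i\ge0\}$, and projection to $C\{j\ge s\}$ followed by $U^s$, give maps
$$v_s,\ h_s\colon A_s\to HF^+(Y,\mathfrak t)$$
of degrees $0$ and $-2s$ respectively.

**(F2) Zero surgery** ([OS2, §4.8]; [Ni, Theorem 3.1] for general $Y$). For $k>0$ there is an exact triangle
$$\cdots\to HF^+(Y_0(K),\mathfrak t_k)\to A_k\xrightarrow{\,v_k+h_k\,}HF^+(Y,\mathfrak t)\to\cdots.$$
The map into $A_k$ respects relative $\mathbb Z/2k$-gradings. Indeed, it is the map from $Y_0(K)$ to a large surgery in the integer surgery sequence. This map counts triangles in a single spin$^c$ class, because all second homology of its cobordism comes from the boundary.

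**(F3) In genus one, every non-zero integer surgery is large** ([OS1, Theorems 4.1 and 4.4, Corollary 4.2, Remark 4.3]; see also [OS2, §4]). Suppose $g(F)=1$. For $r\ge1$ and $|s|\le r/2$, the graded $\mathbb Z[U]$-module $HF^+(Y_r(K),\mathfrak t_s)$ is $A_s$, shifted by an amount depending only on $r$ and $s$. There is no shift for $r=1$. Likewise
$$HF^+(Y_{-1}(K),\mathfrak t_0)\cong H_*(C\{i\ge0\text{ and }j\ge0\}).$$

**(F4) Sums and symmetries.** The knot complex of a connected sum is filtered homotopy equivalent to the tensor product of the knot complexes over $\mathbb Z[U,U^{-1}]$ [OS1, Theorem 7.1]. For mirrors [OS1, §3],
$$\widehat{HFK}_*(-Y,K,\mathfrak t,1)\cong\widehat{HFK}^{\,2-*}(Y,K,\bar{\mathfrak t},1).$$
The group $HF^+$ is invariant under conjugation of spin$^c$ structures [OS3].

**(F5) Four basic knots.** Let $B(m,n)$ be the third component of the Borromean rings after $m$- and $n$-surgery on the first two. Then $B=B(0,0)$. Its complex has zero differential and four generators, of degree $a$ and filtration $(0,a)$ for $a=1,0,0,-1$ [OS1, §9]. The knots $B(1,1)$ and $B(1,-1)$ are the right-handed trefoil and the figure-eight knot. For
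$$B(0,0),\quad B(0,1),\quad B(1,1),\quad B(1,-1),$$
the group $\widehat{HFK}(\,\cdot\,,1)$ is $\mathbb Z$, in degree $1,\ \tfrac12,\ 0,\ 1$ respectively. The first two values are in [OS1, Proposition 9.2].

**(F6) Lens spaces** [OS3, OS4]. Let $L_m$ be $m$-surgery on the unknot. Its torsion spin$^c$ structures are labelled by $a\in\mathbb Z/m$ if $m\ne0$, and by $a=0$ alone if $m=0$. Let $\ell(m,a)$ be the correction term for $m\neq0$, and set $\ell(0,0)=0$. Then $\ell(-m,0)=-\ell(m,0)$, and
$$HF^+(L_m\#L_n,(a,b))\cong (V_m\otimes V_n\otimes\mathcal T)[\ell(m,a)+\ell(n,b)],$$
where $V_m=\mathbb Z_{(0)}$ for $m\ne0$ and $V_0=\mathbb Z_{(1/2)}\oplus\mathbb Z_{(-1/2)}$.

**(F7) Symmetric products** [Mac]. The homology of $\operatorname{Sym}^{d-1}\Sigma_{g-1}$ is free, with Poincaré polynomial $\sum\binom{2g-2}{i}q^{i+2l}$, summed over $i,l\geq0$ with $i+l\le d-1$. Put
$$Q_p=\mathbb Z_{(0)}\oplus\mathbb Z_{(-2)}\oplus\dots\oplus\mathbb Z_{(2-2p)}.$$
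Substituting $a=g-1-i$ gives
$$X\cong\bigoplus_{a>|k|}E_a\otimes Q_{a-|k|}. \tag{1}$$

## 3. Proof of Theorem 2

Let $K,\mathfrak t,V,G$ be as in Theorem 2.

**Lemma 3.** *Every $v_s$ is onto, and as graded groups*
$$(\ker v_s)[2]\cong\begin{cases}0&s>0,\\ G&s=0,\\ V\otimes Q_{-s}&s<0.\end{cases}$$
*For $s<0$ the map $h_s$ is an isomorphism.*

*Proof.* The projection inducing $v_s$ has kernel $D_s=C\{i<0\text{ and }j\ge s\}$, which has finite rank. So $v_s$ is an isomorphism in high degrees. It commutes with $U$, and $U$ is onto on $V\otimes\mathcal T$. Hence $v_s$ is onto, and $\ker v_s\cong H_*(D_s)$.

If $s>0$, every lattice point of $D_s$ has $j-i\ge2$, so $D_s$ is acyclic by (F1). If $s=0$, the only exception is the point $(-1,0)$, so $H_*(D_0)\cong G[-2]$.

If $s<0$, every lattice point of $C\{i\ge0\text{ and }j<s\}$ has $j-i\le-2$. This complex is therefore acyclic, and $h_s$ is an isomorphism. We obtain an exact sequence of graded groups
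$$0\to\ker v_s\to V\otimes\mathcal T[2s]\to V\otimes\mathcal T\to0.$$
Thus $\ker v_s$ is free, and its rank in each degree is the difference of the other two ranks. The claim follows because $\mathcal T[2s]\cong\mathcal T\oplus Q_{-s}[-2]$ as graded groups. ∎

*Proof of Theorem 2.* Use tildes for the objects attached to $K\#(g-1)B$, and write $\widetilde H$ for $HF^+$ of its ambient manifold.

By (F4) and (F5), we may take $\widetilde C=\bigoplus_aE_a\otimes C$. This is a direct sum of complexes, with $j$ raised by $a$ on the $a$-th summand. Consequently
$$\widetilde A_k=\bigoplus_aE_a\otimes A_{k-a},\qquad \widetilde H=\bigoplus_aE_a\otimes V\otimes\mathcal T,\qquad \tilde v_k=\bigoplus_a1\otimes v_{k-a}.$$
By Lemma 3 and (1), the map $\tilde v_k$ is onto and
$$(\ker\tilde v_k)[2]\cong(E_k\otimes G)\oplus\bigoplus_{a>k}E_a\otimes V\otimes Q_{a-k}\cong(E_k\otimes G)\oplus(X\otimes V).$$

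It remains to discard $\tilde h_k$, by an argument from [OS1, §9]. Since $\widetilde H$ is free abelian, $\tilde v_k$ has a degree-preserving additive right inverse $\rho$. The map $\tilde h_k\rho$ lowers degree by $2k>0$, and the degrees of $\widetilde H$ are bounded below. Hence
$$(\tilde v_k+\tilde h_k)\rho=1+\tilde h_k\rho$$
is invertible.

It follows that $\tilde v_k+\tilde h_k$ is onto, and that its kernel is a complement to $\operatorname{im}\rho$. The group $\ker\tilde v_k$ is another such complement. By (F2),
$$HF^+(M,\mathfrak t_k)\cong\ker(\tilde v_k+\tilde h_k)\cong\widetilde A_k/\operatorname{im}\rho\cong\ker\tilde v_k .$$
Each isomorphism respects the relative grading modulo $2k$. ∎

Lemma 3 also lets us read $G$ off from closed manifolds. Write $\mathbf 1_{c=0}\,P$ for $P$ if $c=0$, and for $0$ otherwise.

**Corollary 4.** *For $r\ge1$ and $c\in\mathbb Z/r$, as graded groups,*
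$$HF^+(Y_r(K),\mathfrak t_c)[-\ell(r,c)]\cong(V\otimes\mathcal T)\oplus\mathbf 1_{c=0}\,G[-2].$$

*Proof.* By Lemma 3, $A_s\cong V\otimes\mathcal T[2\min(s,0)]$ for $s\ne0$. Also $A_0\cong(V\otimes\mathcal T)\oplus G[-2]$, since $V\otimes\mathcal T$ is free abelian. By (F3), the formula holds up to a shift that does not depend on $(Y,K,\mathfrak t)$. The unknot in $S^3$ shows that this shift is zero. ∎

## 4. Finding $V$ and $G$

For $\phi$ supported in $S$, let $K_\phi\subset Y_\phi$ be the binding of the open book $(S,\phi)$. Surgery on a curve $c$ in a page, with coefficient $-1/n$ relative to the page framing, composes the monodromy with $t_c^n$. This gives two familiar descriptions.

* The binding for $t_\gamma^mt_\delta^n$ is $B(m,n)\subset L_m\#L_n$. Indeed, for $B(0,0)$ the meridians of the two surgered components are $\gamma$ and $\delta$, on different pages. Surgeries on them with coefficients $-1/m$ and $-1/n$ change the coefficients $0,0$ to $m,n$ by slam-dunks.
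* The result of $\pm1$-surgery on $K_\phi$ is $Y_{\phi t_\sigma^{\mp1}}$.

Below we cancel common summands from graded groups. This is valid because the groups are finitely generated in each degree.

### Non-separating twists

Here (F6) verifies $(*)$ and gives $V$. We remove the shift in (F6) from both $V$ and $G$. Thus $V=V_m\otimes V_n$, and $G$ becomes
$$G(m,n;a,b)=\widehat{HFK}\big(L_m\#L_n,B(m,n),(a,b),1\big)[-\ell(m,a)-\ell(n,b)].$$

**Lemma 5.** *For all $m,n\in\mathbb Z$, the group $G(m,n;a,b)$ vanishes unless $a=b=0$, and*
$$G(m,n;0,0)\cong\mathbb Z_{(1-(\operatorname{sgn}m+\operatorname{sgn}n)/2)}.$$

*Proof.* Call this assertion $P(m,n)$. Let $m,r>0$ and let $n$ be arbitrary. Consider $(m,n,r)$-surgery on the Borromean rings, with the torsion spin$^c$ structure labelled $(a,b,c)$. (These manifolds are also used in [OS4, §8].)

This manifold is $r$-surgery on $B(m,n)$. A rotation of order three permutes the rings cyclically, so it is also $m$-surgery on $B(n,r)$. Apply Corollary 4 to both descriptions and lower all degrees by $\ell(m,a)+\ell(n,b)+\ell(r,c)$. Cancelling the common summand $V_n\otimes\mathcal T$ leaves
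$$\mathbf 1_{c=0}\,G(m,n;a,b)\cong\mathbf 1_{a=0}\,G(n,r;b,c).$$
Setting $c=0$ shows that $P(n,r)$ implies $P(m,n)$. Setting $a=0$ gives the converse. Thus
$$P(m,n)\iff P(n,r)\qquad\text{for all } m,r>0,\ n\in\mathbb Z. \tag{2}$$

Now draw the rings as three ellipses in the coordinate planes. Reflection in the plane of the third shows that $B(-m,-n)$ is the mirror of $B(m,n)$. Both this reflection and conjugation preserve the label $(0,0)$. By (F4) and $\ell(-m,0)=-\ell(m,0)$,
$$P(m,n)\iff P(-m,-n). \tag{3}$$

By (2), a positive entry in either position may be replaced by $1$. By (3), a negative entry may then be replaced by $-1$. So we may assume $m,n\in\{0,\pm1\}$. Using (3) and the case $P(1,n)\Leftrightarrow P(n,1)$ of (2), these nine pairs reduce to $(0,0)$, $(0,1)$, $(1,1)$ and $(1,-1)$. Those four cases are (F5). ∎

### The separating twist

For $n=\pm1$, the manifold $Y_{t_\sigma^n}$ is $(-n)$-surgery on $B$. Its first homology is $\mathbb Z^2$, so it has one torsion spin$^c$ structure.

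**Lemma 6.** *For $\phi=t_\sigma^n$ with $n=\pm1$, condition $(*)$ holds with $V=H^*(S^1\sqcup S^1)[\varepsilon(n)]$, and $G\cong\mathbb Z_{(1)}$.*

*Proof.* The complex of $B$ has zero differential. Its generator at $(0,a)$ contributes a tower starting in degree $|a|$ to $C\{i\ge0\text{ and }j\ge0\}$. It contributes a tower starting in degree $-|a|$ to $C\{i\ge0\text{ or }j\ge0\}$. Since $a=1,0,0,-1$, (F3) gives $(*)$ with the stated $V$.

For $n=1$, the $+1$-surgery on $K_\phi$ is $L_0\#L_0$. Corollary 4 and (F6) give
$$\mathcal T[-1]\oplus\mathcal T^2\oplus\mathcal T[1]\cong\mathcal T^2\oplus\mathcal T[1]^2\oplus G[-2].$$
As a graded group, $\mathcal T[-1]\cong\mathbb Z_{(-1)}\oplus\mathcal T[1]$. Cancelling gives $G\cong\mathbb Z_{(1)}$.

The knot for $n=-1$ is the mirror of this one. By (F4), it also has $G\cong\mathbb Z_{(1)}$. ∎

## 5. Proof of Theorem 1

Conjugation exchanges $\mathcal S_k$ and $\mathcal S_{-k}$, so assume $k>0$.

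The knot $K_\phi\#(g-1)B$ is fibred of genus $g$, and its monodromy is $\phi$ extended by the identity. Its zero surgery is therefore $M(\phi)$. The tori in the definition of $\mathcal S_k$ can be taken in the knot complement, and they span the second homology of the ambient manifold. Hence $\mathfrak t\mapsto\mathfrak t_k$ is a bijection from the torsion spin$^c$ structures on $Y_\phi$ to $\mathcal S_k$.

By §4, Theorem 2 applies to every such $\mathfrak t$, and $G\ne0$ for exactly one of them. For the non-separating twists it is the one labelled $(0,0)$. Let $\mathfrak s_k$ be the corresponding element of $\mathcal S_k$.

A common shift of $V$ and $G$ does not affect Theorem 2. We choose the shift as follows, and list $G$ for the distinguished structure.

* For $t_\gamma^n$, apply Lemma 5 to $(n,0)$ and shift by $\tfrac12\operatorname{sgn}n$. This gives $V=H^*(S^1)[\varepsilon(n)]$ and $G=\mathbb Z_{(1)}$.
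* For $t_\gamma^mt_\delta^n$ with $mn\ne0$, apply Lemma 5 and shift by $\varepsilon(m)+\varepsilon(n)$. This gives $V=\mathbb Z_{(\varepsilon(m)+\varepsilon(n))}$ and $G=\mathbb Z_{(0)}$.
* For $t_\sigma^n$ with $n=\pm1$, Lemma 6 gives $V=H^*(S^1\sqcup S^1)[\varepsilon(n)]$ and $G=\mathbb Z_{(1)}$.

In each case $V=W$ and $E_k\otimes G=\Lambda^{2g-2-d}_{(e)}$. Theorem 2 gives the stated group for $\mathfrak s_k$, and gives $X\otimes W$ for every other element of $\mathcal S_k$. These two groups have different ranks because $\Lambda^{2g-2-d}\ne0$, so $\mathfrak s_k$ is unique. ∎
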